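# A single matrix size decides J-unitarity and J-innerness of noncommutative rational series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alpay and Kalyuzhnyĭ-Verbovetzkiĭ characterized the noncommutative rational series that are $J$-unitary, or $J$-inner, on matrices of all sizes. We show that for a series of state dimension $\gamma$ it suffices to impose these conditions at a single size $n=O(\sqrt\gamma\log\gamma)$. For $J$-innerness this is optimal up to the logarithm. The proof also gives a nearly quadratic lower bound for the dimension of a rational series that vanishes on $n\times n$ matrices.

## 1. Introduction

Let $\mathbb C^\gamma=\bigoplus_{k=1}^N\mathbb C^{\gamma_k}$, with coordinate projections $P_k$. For a tuple $Z$ of matrices put $\Delta(Z)=\sum_kP_k\otimes Z_k$. Factors $\otimes I$ on constant matrices are usually omitted. Every $q\times q$ rational series in $N$ noncommuting variables has a minimal Givone–Roesser realization
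$$F(z)=D+C(I-\Delta(z)A)^{-1}\Delta(z)B. \tag{1}$$

Let $J=J^*=J^{-1}$. We say that $F$ is *$J$-unitary at size $n$* if $F(Z)JF(Z)^*=J$ for all skew-Hermitian $n\times n$ tuples $Z$ at which (1) is defined. It is *$J$-inner at size $n$* if, in addition, $F(Z)JF(Z)^*\le J$ for all $n\times n$ tuples with $Z_k+Z_k^*>0$ at which (1) is defined.

The main theorem of [AK] is the following.

**Theorem AK** ([AK, Theorems 4.1 and 6.1]). *Let (1) be minimal. Then $F$ is $J$-unitary at all sizes if and only if there is an invertible Hermitian $H=\operatorname{diag}(H_1,\dots,H_N)$ with*
$$DJD^*=J,\qquad A^*H+HA=-C^*JC,\qquad B=-H^{-1}C^*JD. \tag{2}$$
*This $H$ is unique, and $F$ is $J$-inner at all sizes if and only if $H>0$.*

### Previously known size bounds

The effective identity test in [AK, Section 2] uses matrices of superexponential size. Later work gives linear bounds.

* Say that $f=c(I-\sum A_kz_k)^{-1}b$, with $s\times s$ matrices $A_k$, has *dimension $s$*. If $f\ne0$, it has a nonzero coefficient of length less than $s$. Since $M_n(\mathbb C)$ has no polynomial identity of degree less than $2n$, the series $f$ is nonzero at every size $n\ge s/2$. See Bogdanov and Wee [BW] for this method, and Volčič [Vo] for its extension to all noncommutative rational functions. It decides $J$-unitarity at size $\gamma+1$.
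* Derksen and Makam [DM] proved that an $m\times m$ linear pencil that is invertible at some matrix tuple is generically invertible at every size $n\ge m-1$. Iwamasa [Iw] recently showed that it suffices for $n$ to be at least the largest rank of a nonconstant coefficient. This decides $J$-unitarity at size $2\max_k\gamma_k$, which is small when all blocks are small but is linear in $\gamma$ for fixed $N$.

Logarithmic sizes suffice for sparse polynomials [AJMR], but the dimension does not control sparsity. The explicit test points of Lu [Lu] have size at least quadratic in the dimension. I know of no earlier bound that is sublinear in $s$ for identity testing, or sublinear in $\gamma$ for either part of Theorem AK.

### New results

Write $\mathsf p(x)$ for the $\lceil x\rceil$-th prime, so that $\mathsf p(x)=O(x\log x)$ as $x\to\infty$.

**Theorem A.** *Let (1) be minimal with $\gamma\ge1$, and fix one integer $n\ge3\,\mathsf p(141\sqrt\gamma)$.*

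*(a) If $F$ is $J$-unitary at size $n$, then (2) has an invertible block diagonal Hermitian solution $H$. Hence $F$ is $J$-unitary at all sizes.*

*(b) If $F$ is $J$-inner at size $n$, then $H>0$. Hence $F$ is $J$-inner at all sizes.*

The bound does not depend on $N$, $q$ or $J$. It also holds on the noncommutative polydisk (Corollary 8). The next theorem shows that the exponent $1/2$ cannot be lowered.

**Theorem B.** *For every $n\ge1$ there is a scalar rational series in two variables, with $J=1$ and $\gamma=(2n+3)^2$, that is unitary at all sizes and inner at size $n$, but is not inner at all sizes.*

Let $n(\gamma)$ be the least size that decides $J$-innerness for all series of state dimension at most $\gamma$. Theorems A and B give
$$\tfrac12(\sqrt\gamma-3)<n(\gamma)\le3\,\mathsf p(141\sqrt\gamma),\qquad\text{so}\qquad n(\gamma)=\gamma^{1/2+o(1)}.$$

The algebraic input is the following identity theorem.

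**Theorem C.** *A nonzero rational series of dimension $s$ does not vanish identically on $n\times n$ matrices if $n>\mathsf p(4+68\sqrt{s+1})$.*

In particular, every nonzero polynomial identity of $M_n(\mathbb C)$ has Hankel rank $\Omega(n^2/\log^2n)$. Bogdanov and Wee conjectured an exponential lower bound for branching programs computing such identities. We do not prove that conjecture, and we do not claim that Theorem C or Theorem A(a) alone is optimal.

## 2. Linear independence at prime sizes

Let $\omega$ be a primitive $n$-th root of unity. Let $\mathsf U,\mathsf V\in M_n(\mathbb C)$ be the clock and shift matrices, with $\mathsf U^n=\mathsf V^n=I$ and $\mathsf{UV}=\omega\mathsf{VU}$. For $\alpha\in\mathbb Z^2$ put $W_\alpha=\mathsf U^{\alpha_1}\mathsf V^{\alpha_2}$. Then $W_\alpha W_\beta$ is a nonzero multiple of $W_{\alpha+\beta}$, and
$$W_\alpha W_\beta=\omega^{\langle\alpha,\beta\rangle}W_\beta W_\alpha,\qquad\langle\alpha,\beta\rangle=\alpha_1\beta_2-\alpha_2\beta_1.$$
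The $W_\alpha$ with $\alpha\in\Omega=\{0,\dots,n-1\}^2$ form a basis of $M_n(\mathbb C)$.

We use two published facts for $n=p$ prime.

**(F1)** (Chebotarev; see Tao [Ta].) All minors of $(\omega^{ij})_{0\le i,j<p}$ are nonzero. Consequently, a nonzero function $\phi$ on $\mathbb Z/p$, with values in any field containing $\mathbb C$, satisfies $|\operatorname{supp}\phi|+|\operatorname{supp}\hat\phi|\ge p+1$.

**(F2)** (Lawrence, Pfander and Walnut [LPW].) There is a row vector $u_0\in\mathbb C^{1\times p}$ such that any $p$ of the vectors $u_0W_\alpha$, $\alpha\in\Omega$, are linearly independent.

### A division algebra containing generic matrices

The use of cyclic division algebras in rank problems for pencils goes back to [IQS]. Take commuting indeterminates $y_1,y_2$ and $\xi_{k\alpha}$, where $1\le k\le N$ and $\alpha\in\Omega$. Put
$$K=\mathbb C(\xi),\qquad\mathbb L=K(y_1,y_2),\qquad\mathcal Z=K(y_1^n,y_2^n),$$
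$$w_\alpha=y_1^{\alpha_1}y_2^{\alpha_2}W_\alpha,\qquad\mathcal D=\mathcal D_n=\bigoplus_{\alpha\in\Omega}\mathcal Zw_\alpha\subset M_n(\mathbb L).$$

Let $\nu$ be the $\mathbb Z^2$-valued valuation on $\mathbb L$ given by the lexicographically least exponent of $y$. Extend it to matrices by taking the minimum over the entries. The nonzero summands of $a=\sum z_\alpha w_\alpha\ne0$ have valuations that are distinct modulo $n\mathbb Z^2$. Hence
$$a=c\,w_{\nu(a)}+(\text{terms of higher valuation}),\qquad c\in K^\times. \tag{3}$$
So the finite-dimensional $\mathcal Z$-algebra $\mathcal D$ has no zero divisors, and it is a division algebra.

Call $\nu(a)\bmod n\mathbb Z^2$ the *class* of $a$. Elements of distinct classes are $\mathcal Z$-independent.

Read the entries of a nonzero matrix over $\mathcal D$ column by column. Its *label* is the position of its first nonzero entry together with the class of that entry. Every $\mathcal Z$-subspace of $\mathcal D^{r\times d}$ has a basis with distinct labels. To see this, choose a nonzero element, pass to the hyperplane on which the coordinate named by its label vanishes, and repeat.

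Finally, put
$$\Xi_k=\sum_{\alpha\in\Omega}\xi_{k\alpha}w_\alpha\in\mathcal D .$$
The $Nn^2$ matrix entries of $\Xi$ are algebraically independent over $\mathbb C(y_1,y_2)$, so $\Xi$ is a generic tuple. Let $\mathbb C(\Xi)$ be the field generated by these entries. The derivations $\partial_{k\alpha}=\partial/\partial\xi_{k\alpha}$ preserve $\mathcal Z$ and $\mathcal D$.

**Lemma 1.** *Let $n=p$ be prime. Suppose that $\Theta(E)=\sum_{i=1}^ma_iEb_i$, with $a_i,b_i\in\mathcal D$, is a nonzero map on $\mathcal D$ of $\mathcal Z$-rank at most $c\le p$. Then $m\ge p(p+1-c)$.*

The weaker inequality $mc\ge n^2$, valid in every central division algebra of degree $n$, is a tool in [Iw]. The Fourier count below is a case of Meshulam's uncertainty inequality [Me].

*Proof.* Without increasing $m$, we may assume that the $a_i$ have distinct classes and that all $b_i\ne0$. Let $h=\min_i(\nu(a_i)+\nu(b_i))$, and let $I$ be the set of indices attaining the minimum. By (3),
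$$\Theta(w_\alpha)=\phi(\alpha)\,w_\alpha w_h+(\text{terms of valuation}>\alpha+h),\qquad\phi(\alpha)=\sum_{i\in I}c_i\,\omega^{\langle\nu(a_i),\alpha\rangle},$$
with $c_i\in K^\times$. Thus $\phi$ is a nonzero function on $(\mathbb Z/p)^2$ with $|\operatorname{supp}\hat\phi|\le m$. The elements $\Theta(w_\alpha)$ with $\alpha\in\operatorname{supp}\phi$ have distinct classes, so $|\operatorname{supp}\phi|\le c$.

Suppose that $\operatorname{supp}\phi$ meets exactly $r$ of the lines $\alpha_2=\text{const}$, and meets one of them in $r'\ge1$ points. Then $r+r'-1\le c$. By (F1), the Fourier transform of $\phi$ in $\alpha_1$ is nonzero on that line for at least $p+1-r'$ frequencies. For each such frequency we obtain a nonzero function of $\alpha_2$ supported on at most $r$ points. Applying (F1) again gives
$$m\ge(p+1-r')(p+1-r)\ge p(p+2-r-r')\ge p(p+1-c).\qquad\square$$

Call $e\in\mathcal D^{m\times d}$ a *solution matrix* if its scalar entries lie in $\mathbb C(\Xi)$ and there are $\Lambda_k\in\mathcal D^{m\times m}$ such that
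$$\partial_{k\alpha}e=\Lambda_k\,w_\alpha\,e\qquad\text{for all }k,\alpha.$$
A complex pencil $Q(z)=Q_0+\sum_kQ_kz_k$ with $m$ columns supplies two examples.

* If $Q(\Xi)$ is invertible and $b$ is a constant matrix, then $e=Q(\Xi)^{-1}b$ is a solution matrix, with $\Lambda_k=-Q(\Xi)^{-1}Q_k$.
* The kernel of $Q(\Xi)$ in $\mathcal D^m$ has a basis whose vectors are the columns of a solution matrix. Indeed, after permuting columns, choose a maximal independent set of rows $(Q'\ Q'')$ with $Q'$ invertible, and take $e=\binom{-Q'^{-1}Q''}{I}$. Differentiating $(Q'\ Q'')e=0$ gives the required formula, since the lower block of $e$ is constant.

**Lemma 2.** *Let $n=p$ be prime, and let $e\in\mathcal D^{m\times d}$ be a solution matrix. Let $L_1,\dots,L_c\in\mathbb C^{r\times m}$ be such that the matrices $G_l=L_le$ are linearly independent over $\mathbb C$. Suppose that $c\le p/2$ and $m\le p^2/2$. Then there is $u\in\mathbb C^{1\times rp}$ such that the rows $uG_1,\dots,uG_c\in\mathbb L^{1\times dp}$ are linearly independent over $\mathbb L$.*

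*Proof.* We first show that the $G_l$ are independent over $\mathcal Z$. Otherwise take a relation $\sum z_lG_l=0$ of minimal support, with one coefficient equal to $1$. Fix $k$, and define $\mathcal Z$-linear maps $\zeta_l:\mathcal D\to\mathcal Z$ by $\zeta_l(w_\alpha)=\partial_{k\alpha}z_l$ for $\alpha\in\Omega$. Differentiating the relation gives
$$\Big(\sum_lz_lL_l\Big)\Lambda_k\,E\,e=-\sum_l\zeta_l(E)\,G_l\qquad(E\in\mathcal D).$$
Each entry of this equation defines a map on $\mathcal D$. The left side writes it with $m$ terms, and the right side shows that its rank is at most $c$. Since $m<p(p+1-c)$, Lemma 1 shows that the map is zero.

Minimality of the relation now forces $\partial_{k\alpha}z_l=0$ for all $k,\alpha,l$. Hence $z_l\in\mathbb C(y_1,y_2)$. This field is linearly disjoint from $\mathbb C(\Xi)$ over $\mathbb C$, which contradicts the $\mathbb C$-independence of the $G_l$.

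We may therefore replace the $G_l$ by a basis of their $\mathcal Z$-span with distinct labels. Let $g_l$ be the first nonzero entry of $G_l$, in row $i_l$ and column $j_l$. Choose $h_1,\dots,h_r\in\mathbb Z^2$ so that the vectors $\alpha_l=h_{i_l}+\nu(g_l)$ are distinct modulo $p$ among indices $l$ with the same $j_l$. Such a choice exists. For two such indices with the same $i_l$ distinctness is automatic. For any other pair, a random choice modulo $p$ fails with probability $p^{-2}$, and there are fewer than $p^2$ pairs.

By adding elements of $p\mathbb Z^2$, make $h_1,h_2,\dots$ increase sufficiently fast, and put $\mathbf w=(w_{h_1},\dots,w_{h_r})$. Then $\mathbf wG_l$ vanishes before column $j_l$, and its entry in that column has leading term in $K^\times w_{\alpha_l}$. By (F2), for each fixed $j$ the $j$-th blocks of the rows $u_0\mathbf wG_l$ with $j_l=j$ have independent leading coefficients. These blocks are therefore $\mathbb L$-independent. By the echelon form, all the rows $u_0\mathbf wG_l$ are $\mathbb L$-independent.

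Thus some $c\times c$ minor of $(uG_l)_l$ is a nonzero polynomial in $u$. It is nonzero at some complex $u$. $\square$

## 3. Linear pencils and the identity theorem

Let $Q(z)=Q_0+\sum_kQ_kz_k$, where $Q_k:V\to W$ are linear maps of finite-dimensional complex spaces. Put
$$m=\dim V,\qquad\kappa=\dim\ker Q_0,\qquad\beta(Q)=\kappa+17\sqrt m .$$
For a subspace $U\subset V$ put
$$U^+=\sum_{k=0}^NQ_kU,\qquad t(U)=\dim U^+-\dim U.$$
Call $Q$ *expanding* if $t(U)\ge0$ for all $U$. Restricting $Q$ to a subspace of $V$ preserves this property and does not increase $\kappa$.

Let $\delta_n(Q)$ be the $\mathcal D_n$-dimension of the kernel of $Q(\Xi)$ in $V\otimes\mathcal D_n$. Gaussian elimination over $\mathcal D_n$ shows that $n\delta_n(Q)$ is the generic nullity of $Q$ at size $n$. The nullity at any $n\times n$ tuple over any extension field of $\mathbb C$ is at least this number.

The *support of $Q$ at size $n$* is the smallest complex subspace $U\subset V$ such that $U\otimes\mathcal D_n$ contains the kernel of $Q(\Xi)$.

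**Lemma 3.** *(a) Always $\delta_n(Q)\le\kappa$. If $n\ge\kappa$, then $\delta_{n+1}(Q)\le\delta_n(Q)$.*

*(b) Let $p$ be prime, with $\kappa\le p/2$ and $m\le p^2/2$. If $\delta_p(Q)=\delta_{p+1}(Q)>0$, then the support $U$ at size $p$ satisfies $\dim U^+<m$.*

*Proof.* (a) Evaluation at $0$ gives the first claim. Evaluation at $\Xi\oplus0$ gives
$$(n+1)\delta_{n+1}\le n\delta_n+\kappa<(n+1)(\delta_n+1).$$

(b) Put $d=\delta_p(Q)$, and let $e\in\mathcal D_p^{m\times d}$ be a solution matrix whose columns are a basis of the kernel. Suppose that $\dim U^+\ge m$. Since $\dim Q_0V=m-\kappa$, there are functionals $\phi_1,\dots,\phi_\kappa$ on $W$ that vanish on $Q_0V$ and are independent on $U^+$.

Let $L_l$ be the $N\times m$ matrix with rows $\phi_lQ_1,\dots,\phi_lQ_N$. If $\sum c_lL_le=0$ with $c_l\in\mathbb C$, then every $(\sum c_l\phi_l)Q_k$ vanishes on $U$, so all $c_l=0$. Lemma 2 therefore gives $u=(u_1,\dots,u_N)$, with $u_k\in\mathbb C^{1\times p}$, such that the $\kappa$ rows $uL_le$ are independent.

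Evaluate $Q$ at the matrices $\begin{pmatrix}\Xi_k&0\\u_k&0\end{pmatrix}$ of size $p+1$. The kernel consists of the pairs $(ev,\eta)$, with $v\in\mathbb L^{pd}$ and $\eta\in V\otimes\mathbb L$, such that
$$\sum_{k\ge1}(Q_k\otimes u_k)ev+Q_0\eta=0.$$
The vector $v$ must satisfy the $\kappa$ independent equations $uL_lev=0$, and it determines $\eta$ modulo $\ker Q_0$. So the nullity is at most $(pd-\kappa)+\kappa<(p+1)d$. This contradicts $\delta_{p+1}(Q)=d$. $\square$

**Theorem 4.** *If $Q$ is expanding and $n>\mathsf p(4\beta(Q))$, then $\delta_n(Q)=0$.*

*Proof.* Fix a real number $h$. We prove the following statement by induction on $m$.

> $(*)$ If $Q$ is expanding, $2\beta(Q)\le h$ and $\delta_n(Q)>0$, then $[h,n)$ contains fewer than $2\beta(Q)$ primes.

The theorem follows by taking $h=2\beta(Q)$, since at most $h$ primes lie below $h$.

The statement is vacuous for $m=0$. Let $m\ge1$, write $\beta=\beta(Q)$, and suppose that $[h,n)$ contains at least $2\beta$ primes. Put
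$$\ell=\lceil4\sqrt m\rceil+3\le8\sqrt m ,$$
and choose an integer $n_0\ge h$ such that $[n_0,n)$ contains exactly $2\ell$ primes. It suffices to find an expanding pencil $Q'$ on a space of smaller dimension with
$$\beta(Q')\le\beta-\ell,\qquad\delta_{n'}(Q')>0\ \text{ for some }n'\ge n_0. \tag{4}$$
Indeed, $[h,n')$ then contains at least $2\beta-2\ell\ge2\beta(Q')$ primes, contrary to the induction hypothesis.

Put $V_{n+1}=V$. For $j=n,n-1,\dots,n_0$, let $V_j$ be the support of $Q|_{V_{j+1}}$ at size $j$. Put
$$d_j=\delta_j(Q|_{V_{j+1}})=\delta_j(Q|_{V_j}),\qquad t_j=t(V_j)\ge0,\qquad g_j=\dim V_{j+1}-\dim V_j.$$
Then $\sum g_j\le m$. By Lemma 3(a), $d_{n_0}\ge\dots\ge d_n\ge1$.

*Case 1: $d_{n_0}>\ell$.* By Lemma 3(a), $V_{n_0}\cap\ker Q_0$ contains a subspace of dimension $\ell$. Let $Q'$ be the restriction of $Q$ to a complement of that subspace in $V_{n_0}$. Then $\kappa(Q')\le\kappa-\ell$ and $\delta_{n_0}(Q')\ge d_{n_0}-\ell>0$. So (4) holds.

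*Case 2: $d_{n_0}\le\ell$.* Then at least $\ell$ primes $j\in[n_0,n)$ satisfy $d_j=d_{j+1}$. Call these primes *good*. Since $j\ge h\ge2\kappa+34\sqrt m$, Lemma 3(b) applies to $Q|_{V_{j+1}}$ and gives
$$g_j>t_j\qquad\text{for every good }j. \tag{5}$$

Put $\theta=\lceil\sqrt m/2\rceil$. We claim that some $j\in[n_0,n)$ satisfies
$$0<g_j\le m/4,\qquad t_j<\theta,\qquad t_{j+1}\ge t_j. \tag{6}$$
Suppose not. By (5), at most $m/\theta\le2\sqrt m$ good indices have $t_j\ge\theta$. At most three indices have $g_j>m/4$, and deleting them leaves at most four intervals. Within one such interval, $t_j<\theta$ implies $t_{j+1}\le t_j$, with strict inequality when $g_j>0$. By (5) and the nonnegativity of the $t_j$, each interval therefore contains at most $\theta-1<\sqrt m/2$ good indices with $t_j<\theta$. The number of good indices is thus less than $2\sqrt m+3+2\sqrt m\le\ell$. This contradiction proves the claim.

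Take $j$ as in (6). Choose $U$ with $V_j\subset U\subset V_{j+1}$ minimizing $t(U)$. By (6) we can take $U\ne V_{j+1}$. Let $Q'$ be the induced pencil
$$V_{j+1}/U\longrightarrow W/U^+.$$
It is expanding, because its function $t$ takes the value $t(U')-t(U)\ge0$ on $U'/U$. The support of $Q|_{V_{j+1}}$ at size $j+1$ is all of $V_{j+1}$, so some kernel vector survives in the quotient. Hence $\delta_{j+1}(Q')>0$. Finally,
$$m(Q')\le m/4,\qquad\kappa(Q')\le\kappa+\dim U^+-\dim U\le\kappa+t_j\le\kappa+\sqrt m/2 .$$
Therefore $\beta(Q')\le\kappa+9\sqrt m\le\beta-\ell$, and (4) holds. $\square$

**Proof of Theorem C.** For $f=c(I-\sum A_kz_k)^{-1}b\ne0$, consider the pencil
$$Q(z)=\begin{pmatrix}I-\sum A_kz_k&-b\\c&0\end{pmatrix}.$$
It has $m=s+1$ and $\kappa\le1$. Its Schur complement at $\Xi$ is $f(\Xi)\in\mathcal D_n$, so $\delta_n(Q)=0$ if and only if $f(\Xi)\ne0$.

For large $n$ we have $f(\Xi)\ne0$, because the lowest homogeneous part of $f$ is not an identity of large matrices. For such $n$, the map $Q(\Xi)$ embeds $U\otimes\mathcal D_n$ in $U^+\otimes\mathcal D_n$ for every $U$. Hence $Q$ is expanding, and Theorem 4 applies. $\square$

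## 4. Proof of Theorem A(a), and reduction of part (b)

In Sections 4 and 5 put $p=\mathsf p(141\sqrt\gamma)$. Then $\gamma\le p^2/2$. Since $4+68\sqrt{2\gamma+2}\le140\sqrt\gamma$, Theorem C applies at all sizes $\ge p$ to series of dimension at most $2\gamma+1$.

**Proof of Theorem A(a).** The series
$$F^\sharp(z)=D^*-B^*(I+\Delta(z)A^*)^{-1}\Delta(z)C^*$$
satisfies $F^\sharp(Z)=F(Z)^*$ for skew-Hermitian $Z$. The series $FJF^\sharp-J$ has a realization of the form (1) with state dimension $2\gamma$. Adding one state shows that each of its entries has dimension at most $2\gamma+1$.

These entries vanish on the skew-Hermitian tuples of size $n$, which are Zariski dense. By Theorem C they are zero. So $F$ is $J$-unitary at all sizes, and Theorem AK supplies $H$. $\square$

For part (b) we pass to selfadjoint form. A *Hermitian system* $(S,H,b)$ consists of

* an invertible Hermitian matrix $H$ commuting with all $P_k$,
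* a matrix $S$ with $HS=S^*H$, and
* a matrix $b\in\mathbb C^{\gamma\times q}$.

It is *minimal* if no proper subspace containing $\operatorname{ran}b$ is invariant under $S$ and all $P_k$. Put
$$T(X)=S\otimes I-\Delta(X),\quad R(X)=T(X)^{-1},\quad e(X)=R(X)(b\otimes I),\quad r(X)=(b^*H\otimes I)e(X).$$
Call $X$ *regular* if $T(X)$ is invertible. The resolvent identity gives
$$\operatorname{Im}r(X)=e(X)^*\Big(\sum_kHP_k\otimes\operatorname{Im}X_k\Big)e(X). \tag{7}$$
The system is *Pick at size $n$* if $\operatorname{Im}r(X)\ge0$ for all regular $X$ of size $n$ with $\operatorname{Im}X_k>0$. By direct sums and continuity, the inequality then holds at all sizes $\le n$ and for $\operatorname{Im}X_k\ge0$.

Suppose that (2) holds. Replacing $F$ by $FD^{-1}$ changes neither $H$ nor $FJF^*$, so we may assume $D=I$. For fixed $J$, the formulas
$$C=b^*H,\qquad B=-bJ,\qquad S=i\big(A-\tfrac12BC\big) \tag{8}$$
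give a bijection between solutions of (2) with $D=I$ and Hermitian systems.

The matrices $A$ and $S$ have the same invariant subspaces containing $\operatorname{ran}B=\operatorname{ran}b$. So the system is minimal exactly when (1) is controllable. Under (2), controllability is equivalent to observability, and hence to minimality of (1) [AK, Theorem 4.4].

The substitution $Z_k=iX_k^{-1}$ maps the matrix upper half-plane onto the matrix right half-plane. Writing $F=I+C(\Delta(Z)^{-1}-A)^{-1}B$, we obtain on a dense set
$$(I+F)^{-1}(I-F)J=-\tfrac12C\big(\Delta(Z)^{-1}-A+\tfrac12BC\big)^{-1}BJ=-\tfrac i2\,r(X).$$
Taking real parts gives
$$J-FJF^*=\tfrac12(I+F)\,\operatorname{Im}r(X)\,(I+F)^*. \tag{9}$$
Thus $F$ is $J$-inner at size $n$ if and only if the system is Pick at size $n$. Theorem A(b) is therefore a consequence of the following result.

**Theorem 5.** *If a minimal Hermitian system is Pick at size $3p$, then $H>0$.*

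## 5. Proof of Theorem 5

We show that a negative direction of $H$ would produce an eigenspace of some $T(X)$ that is too large to fit in dimension $\gamma$.

Identify $\mathbb C^\gamma\otimes\mathbb C^a$ with the $\gamma\times a$ matrices, so that $(M\otimes X)\Psi=M\Psi X^{\mathsf T}$. Put
$$[\Psi,\Psi']=\operatorname{tr}(\Psi'^*H\Psi).$$
This form is nondegenerate, and $T(X)$ is selfadjoint for it when $X$ is Hermitian. For $a=1$ it is a form on $\mathbb C^\gamma$.

**Lemma 6.** *Let $\phi_1,\dots,\phi_\mu$ be independent functionals on $\mathbb C^\gamma$, with $\mu\le p/2$. There is $u\in\mathbb C^p$ such that the map*
$$\mathbb C^q\otimes\mathbb C^p\to\mathbb C^\mu,\qquad v\mapsto\big(\phi_j\big((e(Y)v)u\big)\big)_{j}$$
*is onto for all $Y$ in a nonempty Zariski open set of $p\times p$ tuples.*

*Proof.* Choose $\tau\notin\operatorname{spec}S$ and put $M=(S-\tau)^{-1}$. Then $e(\tau+z)=(I-M\Delta(z))^{-1}Mb$. The span of the ranges of the coefficients of this series contains $\operatorname{ran}Mb$ and is invariant under every $MP_k$. It is therefore invariant under $M$, $M^{-1}$, $S$ and every $P_k$. By minimality it is $\mathbb C^\gamma$.

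So $\phi\,e(\tau+z)$ is a nonzero series for every functional $\phi\ne0$. By Theorem C it is nonzero at size $p$. Hence the $\phi_je(\Xi)$ are $\mathbb C$-independent, and Lemma 2 applies. $\square$

A nonempty Zariski open set contains Hermitian tuples. The case $\mu=1$ therefore shows that the subspaces $\operatorname{ran}(e(Y)v)$ span $\mathbb C^\gamma$ as $v$ varies and $Y$ runs over regular Hermitian tuples of size $p$. The same is true with $Y$ in the upper, or the lower, poly-half-plane.

### Step 1. A cone of positive vectors

Let $\mathcal Y_a\subset\mathbb C^\gamma$ be the closure of the union of the subspaces $\operatorname{ran}(e(X)v)$, over all $v$ and all regular Hermitian $X$ of size $a$. This set is closed under complex scalar multiplication. Direct sums give $\mathcal Y_a+\mathcal Y_{a'}\subset\mathcal Y_{a+a'}$.

Replace $X_k$ by $X_k+i\varepsilon(uu^*)^{\mathsf T}$ in (7), divide by $\varepsilon$, and let $\varepsilon\downarrow0$. This gives
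$$[P_k\eta,\eta]\ge0\qquad(\eta\in\mathcal Y_{3p}).$$
Suppose that $\eta\in\mathcal Y_{2p}$ and $[P_k\eta,\eta]=0$. Applying the inequality to $c\eta+\eta'$, for all $c\in\mathbb C$ and $\eta'\in\mathcal Y_p$, gives $[P_k\eta,\eta']=0$. Since $\mathcal Y_p$ spans $\mathbb C^\gamma$, we conclude that
$$\eta\in\mathcal Y_{2p},\quad[P_k\eta,\eta]=0\quad\Longrightarrow\quad P_k\eta=0. \tag{10}$$

Call a matrix $\Psi$ *admissible* if $\operatorname{ran}\Psi\subset\mathcal Y_{2p}$. Limits and scalar multiples of admissible matrices are admissible. By (10), every nonzero admissible $\Psi$ satisfies $[\Psi,\Psi]>0$.

For $a\le p$, call the following $\gamma\times a$ matrices *inputs*:

* $(b\otimes I_a)v$, for any $v$;
* $P_k\eta w^*$, where $w\in\mathbb C^a$ and $\eta=(e(Y)v)u$, with $Y$ regular Hermitian of size $p$.

The inputs span $\mathbb C^\gamma\otimes\mathbb C^a$. We claim that
$$R(X)\iota\ \text{ is admissible for every input }\iota\text{ and every regular Hermitian }X\text{ of size }a. \tag{11}$$

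For inputs of the first kind this is immediate. An input of the second kind equals $(P_k\otimes U)e(Y)v$, where $U^{\mathsf T}=uw^*$. In the tuple $X\oplus Y$, replace the $k$-th matrix by $\begin{pmatrix}X_k&\varepsilon U\\\varepsilon U^*&Y_k\end{pmatrix}$, and apply $e$ at the new tuple to $0\oplus v$. The first $a$ columns of the result equal $\varepsilon R(X)\iota+O(\varepsilon^2)$. Since $a+p\le2p$, this proves (11).

### Step 2. The spectrum of $T(X)$

**Lemma 7.** *Let $X$ be Hermitian of size $a\le p$. Then $T=T(X)$ is diagonalizable and has real spectrum. If $\Pi$ is the spectral projection of an eigenvalue and $\iota$ is an input, then $\Pi\iota$ is admissible.*

*Proof.* The spectrum is symmetric about the real axis. Let $\operatorname{Im}\lambda_0>0$. Take regular $Y,Y'$ of size $p$ in the upper poly-half-plane, and tuples $U,U'$ of small rectangular matrices. For $\lambda$ near $\lambda_0$, the tuple
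$$\begin{pmatrix}Y&U&0\\0&X+\lambda&U'\\0&0&Y'\end{pmatrix}$$
has size at most $3p$ and lies in the upper poly-half-plane. The value of $r$ at this tuple is meromorphic in $\lambda$ and has nonnegative imaginary part near $\lambda_0$. So it has no pole at $\lambda_0$. Its upper right block is
$$\big(\Delta(U^*)e(Y^*)\big)^*(H\otimes I)\,(T-\lambda)^{-1}\,\Delta(U')e(Y').$$
By the remark after Lemma 6, the ranges of the matrices $\Delta(U')e(Y')$ span $\mathbb C^\gamma\otimes\mathbb C^a$, and so do those of the matrices $\Delta(U^*)e(Y^*)$. Hence $(T-\lambda)^{-1}$ has no pole at $\lambda_0$. The spectrum is therefore real.

Now let $(T-\lambda)^{-1}=R(X+\lambda)$ have a pole of order $j$ at a real $\lambda_0$, with spectral projection $\Pi$. Letting $\lambda\to\lambda_0$ through real values in (11) shows that $\Psi=(T-\lambda_0)^{j-1}\Pi\iota$ is admissible for every input $\iota$. It is nonzero for some input. If $j\ge2$, then
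$$[\Psi,\Psi]=[(T-\lambda_0)^{2j-2}\Pi\iota,\Pi\iota]=0,$$
which is impossible. So $j=1$, and $\Pi\iota$ is admissible. $\square$

In particular, the eigenspaces of $T(X)$ are mutually orthogonal and nondegenerate for $[\cdot,\cdot]$.

### Step 3. Generic eigenspaces

Call a Hermitian tuple $X$ of size $a\le p$ *generic* if $T(X)$ has the largest number of distinct eigenvalues possible for Hermitian tuples of that size. The generic tuples form an open dense set. Near a generic tuple the eigenvalues do not split, so they and their spectral projections vary smoothly.

Let $\mathcal E$ be an eigenspace at a generic $X$, with eigenvalue $\lambda$, projection $\Pi$ and dimension $\mu$. Differentiating $T\Pi=\lambda\Pi$ in a Hermitian direction $E$ gives
$$\Pi\Delta(E)\Pi=-d\lambda(E)\,\Pi.$$
Hence there are $a\times a$ matrices $\Gamma_k$ such that
$$\Psi'^*HP_k\Psi=[\Psi,\Psi']\,\Gamma_k\qquad(\Psi,\Psi'\in\mathcal E). \tag{12}$$
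We claim that
$$\ker(P_k\Psi)=\ker\Gamma_k\qquad\text{for every nonzero }\Psi\in\mathcal E. \tag{13}$$

For the inclusion $\subset$, choose $\Psi'$ with $[\Psi,\Psi']=1$ in (12). Conversely, let $\Gamma_ku=0$. Then $[P_k\Psi u,\Psi u]=0$ by (12). If $\Psi$ is admissible, (10) gives $P_k\Psi u=0$. Admissible matrices span $\mathcal E$ by Lemma 7, so $P_k\Psi u=0$ for every $\Psi\in\mathcal E$.

By (13), all nonzero $\Psi\in\mathcal E$ have the same kernel $\bigcap_k\ker\Gamma_k$. They therefore have a common rank $\rho(\mathcal E)\ge1$.

Let $(\Psi_j)$ and $(\Psi_j')$ be dual bases of $\mathcal E$. If $\sum_j\Psi_ju_j=0$, then multiplying by $\Psi_i'^*HP_k$ gives $\Gamma_ku_i=0$ for all $k$, so $\Psi_iu_i=0$. The ranges of the $\Psi_j$ thus form a direct sum, and
$$\mu\,\rho(\mathcal E)\le\gamma. \tag{14}$$

### Step 4. Eigenspaces containing a negative vector

Call an eigenspace $\mathcal E$ at a generic tuple *bad* if it contains $\Psi$ with $[\Psi,\Psi]<0$. Such a $\Psi$ is not admissible. We derive two properties of a bad eigenspace.

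**(i)** *Its dimension satisfies $\mu>p/2$.*

Choose $k$ and $w$ with $\Gamma_kw\ne0$. By (13), if $(\Psi_j)$ is a basis of $\mathcal E$, then the functionals $\phi_j=(P_k\Psi_jw)^*H$ are independent. Moreover,
$$[\Pi(P_k\eta w^*),\Psi_j]=\phi_j(\eta).$$
If $\mu\le p/2$, Lemma 6 shows that every element of $\mathcal E$ equals $\Pi\iota$ for some input $\iota$. Every element is then admissible by Lemma 7, a contradiction.

**(ii)** *There are $u_1,\dots,u_N\in\mathbb C^a$ such that*
$$\sum_kP_k\Psi u_k\notin\operatorname{ran}\Psi\qquad\text{for every nonzero }\Psi\in\mathcal E. \tag{15}$$

By (13), the sum lies in $\operatorname{ran}\Psi$ if and only if there is a vector $x$ with $\Gamma_ku_k=\Gamma_kx$ for all $k$. This condition does not depend on $\Psi$. So if (ii) fails, then $\operatorname{ran}\Psi$ is invariant under every $P_k$, for every $\Psi\in\mathcal E$. It is also invariant under $S$, because
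$$S\Psi=\lambda\Psi+\sum_kP_k\Psi X_k^{\mathsf T}.$$
For $\Psi\ne0$, the $[\cdot,\cdot]$-orthogonal companion of $\operatorname{ran}\Psi$ is then a proper invariant subspace. By minimality it does not contain $\operatorname{ran}b$. Thus no nonzero $\Psi\in\mathcal E$ is orthogonal to all the vectors $\Pi(b\otimes I)v$. These vectors therefore fill $\mathcal E$. They are all admissible, a contradiction.

### Step 5. Increasing the rank

Let $\mathcal E$ be bad at size $a<p$, and put $\rho=\rho(\mathcal E)$. We construct a bad eigenspace at size $a+1$ of rank at least $\rho+1$.

Take $u_k$ as in (15). As $\tau\to+\infty$ we have $-\tau(S-\tau-\lambda)^{-1}\to I$. By compactness of the unit sphere of $\mathcal E$, we can fix a large real $\tau$ such that
$$\operatorname{rank}\Big(\Psi\ \ \ (S-\tau-\lambda)^{-1}\sum_kP_k\Psi u_k\Big)=\rho+1\qquad\text{for all nonzero }\Psi\in\mathcal E. \tag{16}$$
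By density, choose generic Hermitian tuples $X^\varepsilon$ with
$$(X_k^\varepsilon)^{\mathsf T}=\begin{pmatrix}X_k^{\mathsf T}&\varepsilon u_k\\\varepsilon u_k^*&\tau\end{pmatrix}+O(\varepsilon^2).$$

As $\varepsilon\to0$, the sum of the eigenspaces of $T(X^\varepsilon)$ with eigenvalues near $\lambda$ converges to $\mathcal E\oplus0$. For small $\varepsilon$ it therefore contains a negative vector. The sum is orthogonal, so one of these eigenspaces, say $\mathcal E_\varepsilon$, is bad. Its eigenvalue $\lambda_\varepsilon$ tends to $\lambda$.

Choose $(\Psi_\varepsilon\ \psi_\varepsilon)\in\mathcal E_\varepsilon$ of Euclidean norm $1$, where $\psi_\varepsilon$ is the last column. The last column of the eigenvalue equation reads
$$(S-\tau-\lambda_\varepsilon)\psi_\varepsilon=\varepsilon\sum_kP_k\Psi_\varepsilon u_k+O(\varepsilon^2).$$
Along a subsequence, $\Psi_\varepsilon$ converges to a nonzero $\Psi\in\mathcal E$, and $(\Psi_\varepsilon\ \ \psi_\varepsilon/\varepsilon)$ converges to the matrix in (16). Hence $\rho(\mathcal E_\varepsilon)\ge\rho+1$ for some small $\varepsilon$.

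### Conclusion

Suppose that $H$ is not positive definite. Since it is invertible, it has a negative direction. At any generic tuple of size $1$, some eigenspace is then bad. Applying Step 5 a total of $p-1$ times gives a bad eigenspace at size $p$ with $\rho\ge p$. By (i) and (14), we get $\gamma>p^2/2$, contrary to the choice of $p$. This proves Theorem 5 and completes the proof of Theorem A. $\square$

**Corollary 8 (the polydisk).** *Let $f$ have a minimal realization of the form (1), and let $n\ge3\,\mathsf p(141\sqrt\gamma)$. If $f$ is $J$-unitary on unitary $n\times n$ tuples, then there is an invertible block diagonal Hermitian $H$ with*
$$\begin{pmatrix}A&B\\C&D\end{pmatrix}^*\begin{pmatrix}H&0\\0&J\end{pmatrix}\begin{pmatrix}A&B\\C&D\end{pmatrix}=\begin{pmatrix}H&0\\0&J\end{pmatrix}.$$
*If also $fJf^*\le J$ on strictly contractive $n\times n$ tuples, then $H>0$. Both hypotheses are imposed where $f$ is defined.*

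*Proof.* Choose $|a|=1$ with $I+aA$ invertible. The Cayley transform $F(z)=f\big(a(z-1)(z+1)^{-1}\big)$, taken in each variable, has a realization of the same state dimension $\gamma$, given by [AK, (5.2)]. Apply Theorem A to a minimal realization of $F$, and transform back. Each hypothesis on $f$ then holds at all sizes. Under the hypotheses at all sizes, the two conclusions are [AK, Theorems 5.3 and 6.3]. $\square$

## 6. Proof of Theorem B

Put $d=2n+3$, and let $\epsilon_0,\dots,\epsilon_{d-1}$ be the standard basis of $\mathbb C^d$. Let $S^\circ$ be the real symmetric matrix whose only nonzero entries are
$$S^\circ_{jj}=j,\qquad S^\circ_{0j}=S^\circ_{j0}=1\qquad(1\le j<d).$$
Put $P_1^\circ=\epsilon_0\epsilon_0^*$ and $P_2^\circ=I-P_1^\circ$. These three matrices generate $M_d(\mathbb C)$. Indeed, $P_2^\circ S^\circ P_2^\circ=\operatorname{diag}(0,1,\dots,d-1)$ yields all diagonal matrix units, and $S^\circ$ links every index to $0$.

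For a pair $X$ of $n\times n$ matrices, write
$$\Big(S^\circ\otimes I-\sum_kP_k^\circ\otimes X_k\Big)^{-1}=(R_{\alpha j})_{0\le\alpha,j<d}$$
when the inverse exists. For an index $\alpha$ and vectors $u,v\in\mathbb C^n$, consider
$$x=(u^*R_{\alpha j}v)_{0\le j<d}\in\mathbb C^d. \tag{17}$$

For $j\notin\{0,\alpha\}$ we have $R_{\alpha0}+R_{\alpha j}(j-X_2)=0$. Suppose that $X_2$ is diagonalizable with noninteger eigenvalues $\lambda_1,\dots,\lambda_n$. Then there are numbers $c_i$, independent of $j$, such that
$$x_j=u^*R_{\alpha0}(X_2-j)^{-1}v=\sum_{i=1}^n\frac{c_i}{\lambda_i-j}\qquad(j\notin\{0,\alpha\}).$$
So for each $\alpha$, these vectors $x$ lie in the image of a rational map in at most $2n+2<d$ parameters. By continuity, all the vectors (17) lie in a proper Zariski closed complex cone $\mathcal C\subset\mathbb C^d$.

Choose a unit vector $w\notin\mathcal C$. By compactness there is $0<\theta<1$ with $|w^*x|^2\le\theta\|x\|^2$ for all $x\in\mathcal C$. Put
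$$h=I-\theta^{-1}ww^*.$$
Then $h$ is invertible and has a negative eigenvalue, but $x^*hx\ge0$ on $\mathcal C$.

On $\mathbb C^d\otimes\mathbb C^d$ define a Hermitian system with $q=1$ by
$$H=h\otimes I,\qquad S=I\otimes S^\circ,\qquad P_k=I\otimes P_k^\circ,\qquad b=\sum_j\epsilon_j\otimes\epsilon_j.$$
It is minimal, because $S$ and the $P_k$ generate $I\otimes M_d(\mathbb C)$, and $b$ is cyclic for this algebra.

Let $k(0)=1$, and let $k(\alpha)=2$ for $\alpha>0$. By (7),
$$v^*\operatorname{Im}r(X)\,v=\sum_\alpha\sum_{i,j}h_{ij}\,(R_{\alpha i}v)^*\big(\operatorname{Im}X_{k(\alpha)}\big)(R_{\alpha j}v).$$
If $\operatorname{Im}X_k>0$, write each $\operatorname{Im}X_k$ as a sum of matrices $uu^*$. The right side becomes a sum of terms $x^*hx$ with $x$ as in (17), so it is nonnegative. The system is therefore Pick at size $n$.

With $J=D=1$, the formulas (8) give a minimal realization of a scalar series $F$, of state dimension $d^2=(2n+3)^2$, that satisfies (2). By Theorem AK, $F$ is unitary at all sizes. By (9), it is inner at size $n$. Its matrix $H$ is not positive definite, so by Theorem AK it is not inner at all sizes. $\square$
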